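\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Deformation invariance of symplectic cohomology]
{A short proof of the deformation invariance\\ of symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedetti and Ritter proved that a small deformation of a convex symplectic
manifold changes its symplectic cohomology only by a twist of the Novikov
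coefficients. We give a simpler proof. If a Hamiltonian is $C^2$-small near the
region where two nearby symplectic forms differ, then its Floer flow for one
form is a pseudo-gradient flow for the action of the other. The twisted theory
and the deformed theory are therefore cofinal parts of a single direct system.
The argument applies to every compactly supported perturbation of the
symplectic form of $C^0$-norm less than one.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Symplectic cohomology assigns a ring to an open symplectic manifold with a
conical end, by taking the limit of Hamiltonian Floer cohomology as the
Hamiltonian becomes steeper at infinity. We refer to Viterbo \cite{Viterbo} and
Seidel \cite{Seidel} for the exact case, and to Ritter \cite{Ritter2,Ritter4}
for the non-exact case. Deformations through Liouville manifolds do not change
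this ring. When the cohomology class of the symplectic form moves, so do the
areas of Floer cylinders, and one expects the ring to change by a corresponding
twist of the Novikov weights.

For quantum cohomology this is immediate, since nearby symplectic forms tame a
common almost complex structure and so count the same spheres. In Floer theory
there are two difficulties. The Hamiltonian vector field depends on the form,
so the moduli spaces change. Moreover, area for the new form need not control
energy for the old one, so the twisted counts may fail to converge. Ritter
\cite{Ritter2} overcame these difficulties for compactly supported deformations
of Liouville manifolds, and Benedetti and Ritter \cite{BR} did so in general.

Loosely, a \emph{convex manifold} $(M,\omega,\theta)$ is an open symplectic
manifold with a primitive $\theta$ of $\omega$ at infinity whose Liouville field
points outwards (see Section \ref{s:convex}). As in \cite{BR}, all convex
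manifolds are assumed to be weakly monotone, and coefficients are in the Novikov
field $\Lambda$. A subscript $\beta$ or $\tau(\beta)$ means that a curve $u$ is
weighted by $\int u^*(\omega+\beta)$ rather than $\int u^*\omega$. Our purpose is
to give a simpler proof of the main theorem of \cite{BR}.

\begin{theorem}[Benedetti--Ritter {\cite[Theorem 1.4]{BR}}]\label{t:main}
Let $(M,\omega_s,\theta_s)$ be a deformation of convex manifolds. If $s\geq0$ is
small enough, the twisted group below is well-defined and there is an
isomorphism of unital $\Lambda$-algebras
\[
SH^*(M,\omega_s,\theta_s)\cong
SH^*(M,\omega_0,\theta_0)_{\tau(\omega_s-\omega_0)}.
\]
The canonical maps $c^*\colon QH^*\to SH^*$ intertwine it with the isomorphism
of unital $\Lambda$-algebras
$QH^*(M,\omega_s)\cong QH^*(M,\omega_0)_{\omega_s-\omega_0}$ given by the
identity of $H^*(M;\Lambda)$.
\end{theorem}

Cutting off $\theta_s-\theta_0$ with a bump function reduces Theorem
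\ref{t:main} to the following quantitative statement. Given an
$\omega$-compatible almost complex structure $J_*$, let $\|\beta\|$ be the
supremum of $|\beta(v,w)|$ over unit vectors for the metric
$g=\omega(\cdot,J_*\cdot)$.

\begin{theorem}\label{t:compact}
Let $(M,\omega,\theta)$ be a complete convex manifold, and let $\beta$ be a
closed compactly supported $2$-form with $\|\beta\|<1$ for some $J_*$. Then
$SH^*(M,\omega,\theta)_{\tau(\beta)}$ is well-defined, and there is an
isomorphism of unital $\Lambda$-algebras
\[
SH^*(M,\omega+\beta,\theta)\cong SH^*(M,\omega,\theta)_{\tau(\beta)}
\]
which commutes with the maps $c^*$ from
$QH^*(M,\omega+\beta)=QH^*(M,\omega)_\beta$.
\end{theorem}

The proof rests on two observations. The first is elementary. If a vector field
$X$ is $C^1$-small, then $\int g(X,\dot x)\,dt$ is at most a small multiple of
the squared length of the loop $x$. Hence, in $L^2$,
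\begin{equation}\label{e:intro}
\|\dot x\|\leq(1+o(1))\,\|\dot x-X\|.
\end{equation}
For a Floer cylinder $u$ this bounds $\partial_tu$ by $\partial_su$ on the
support of $\beta$. It follows that the Floer flow of $\omega$ decreases the
action defined by $\omega'=\omega+\beta$.

The second observation is that an energy bound needs no Hamiltonian structure
over a compact part of the domain. So one can count solutions on surfaces which
have Floer data for $\omega$ at some ends and Floer data for $\omega'$ at the
others, always measuring area with $\omega'$. This places the Floer groups of
both forms in one direct system with one product. Each of the two families is
cofinal, and that is the isomorphism.

\begin{remark}[Earlier work]\label{r:literature}
The proof in \cite{BR} passes to compact support by means of Gray's stability
theorem. It moves the critical points of the Hamiltonian off the support of
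$\beta$, bounds the gradient of the action from below on loops meeting that
support, and applies Chebyshev's inequality to the time spent there. This energy
estimate comes from Benedetti's thesis \cite{Benedetti}; relatives of it appear
in L\^e--Ono \cite{LeOno}, Zhang \cite{Zhang} and Groman--Merry \cite{GM}. It is
then adapted to pairs of pants, and to continuation maps along which the
symplectic form varies. Finally those maps are shown to be invertible and
multiplicative. In our proof, a cut-off replaces Gray stability,
\eqref{e:intro} replaces the three estimates, and cofinality replaces the last
step. The bound on $\beta$ also becomes explicit.

Several of our ingredients have precedents. The use of the action of one form as
a Lyapunov function for the Floer flow of another is due to Ritter
\cite[Section 6.4]{Ritter2}, who combined it with a Palais--Smale lemma and a
bifurcation argument, and obtained the range $\|\beta\|<1$ for Liouville
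manifolds. Inequality \eqref{e:intro} is a quantitative form of the classical
fact that small vector fields have no non-constant $1$-periodic orbits
\cite{Yorke}. Cutting off a primitive is a standard device, and exploiting the
openness of tameness is often called Fukaya's trick \cite{Fukaya}. Recently Sun
\cite{Sun} compared symplectic cohomology with supports for two aspherical forms
taming a common almost complex structure. He uses Hamiltonians that are constant
where the forms differ, and discards the degenerate orbits by an action cut-off.
In our setting those orbits carry $QH^*$ and have to be kept.
\end{remark}

\subsection{Structure of the paper}
Section \ref{s:convex} recalls convex manifolds and cuts off their deformations.
Section \ref{s:SH} states the standard facts on symplectic cohomology that we
take from the literature; none of them concerns a change of the symplectic form.
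Section \ref{s:energy} proves the energy estimate, and Section
\ref{s:invariance} proves the two theorems. No result of \cite{BR} is used in the
proofs. References to \cite{BR} follow the numbering of its arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convex manifolds and their deformations}\label{s:convex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Precise definitions}\label{ss:definitions}
We use the terminology of \cite{BR}. A function is \emph{exhausting} if it is
proper and bounded below. ``At infinity'' means outside a compact subset of $M$.

\begin{definition}
A triple $(M,\omega,\theta)$ is a \emph{convex manifold} if $(M,\omega)$ is open
symplectic and, for some exhausting $h\colon M\to\R$, the $1$-form $\theta$ is a
primitive of $\omega$ on $M^\out=\{h\geq0\}$ whose Liouville field $Z$, defined
by $\iota_Z\omega=\theta$, satisfies $dh(Z)>0$. We call $h$ a \emph{Liouville
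function} and put $M^\inn=\{h\leq0\}$ and $\Sigma=\{h=0\}$. The manifold is
\emph{complete} if the flow of $Z$ exists for all positive times.

An \emph{isomorphism} is a symplectomorphism preserving $\theta$ at infinity.
A \emph{deformation} is a smooth family $(M,\omega_s,\theta_s)_{0\leq s\leq 1}$
with Liouville functions $h_s$ such that $(s,p)\mapsto h_s(p)$ is exhausting.
\end{definition}

A \emph{convex domain} is a compact symplectic manifold $W$ with a primitive
$\theta$ near $\partial W$ whose Liouville field points strictly outwards. Its
\emph{completion} is $W\cup(\partial W\times[1,\infty))$, where $\theta$ extends
as $R\,\theta|_{\partial W}$ and $R$ is the coordinate on $[1,\infty)$. The
completion $\hat M$ of a convex manifold is that of $M^\inn$. The flow of $Z$
embeds $M$ in $\hat M$, and this embedding is a homotopy equivalence.

Let $W\subset M$ be a compact domain containing $M^\inn$ in its interior, with
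$Z$ pointing strictly outwards along $\partial W$. Then $\hat M$ is also the
completion of $W$. Indeed, since $dh(Z)>0$, each flow line starting on $\Sigma$
leaves $W$, and it crosses $\partial W$ only once. So $\partial W$ is a graph over
$\Sigma$.

\subsection{Deformations can be cut off}
Let $(M,\omega,\theta)$ be convex, and fix a metric on $\hat M$. For $0<a<a'$ put
\[
W=\{h\leq a\},\qquad W'=\{h\leq a'\},\qquad N=\{a\leq h\leq a'\}.
\]

\begin{lemma}\label{l:cutoff}
Let $\mu$ be a closed $2$-form near $W'$ and let $\lambda$ be a primitive of $\mu$
near $N$. If $\|\mu\|_{C^0(W')}+\|\lambda\|_{C^0(N)}$ is small enough, then
$(W,\omega+\mu,\theta+\lambda)$ is a convex domain, and there is a closed $2$-form
$\beta$ on $\hat M$ such that:
\begin{enumerate}
\item $\beta$ is supported in $W'$, equals $\mu$ on $W$, and $\|\beta\|<1$;
\item the identity of $W$ extends to an isomorphism from the completion of
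$(W,\omega+\mu,\theta+\lambda)$ to $(\hat M,\omega+\beta,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\chi\colon N\to[0,1]$ equal to $1$ near $\partial W$ and to $0$ near
$\partial W'$. Let $\beta$ be $\mu$ on $W$, let it be
$d(\chi\lambda)=d\chi\wedge\lambda+\chi\mu$ on $N$, and zero elsewhere. For small
$(\mu,\lambda)$, the form $\omega+\beta$ is symplectic and (1) holds.

Outside $W$ the form $\omega+\beta$ has the primitive
$\tilde\theta=\theta+\chi\lambda$. Its Liouville field $\tilde Z$ equals $Z$
outside $W'$. It is $C^0$-close to $Z$ on $N$, so $dh(\tilde Z)>0$ there. Thus
the flow lines of $\tilde Z$ starting on $\partial W$ cross $N$ in finite time and
then follow $Z$ forever, and each point outside $W$ lies on exactly one of them.
The time $\log R$ flow is therefore a diffeomorphism
$\partial W\times[1,\infty)\to\hat M\setminus\operatorname{int}W$. Since
$\mathcal L_{\tilde Z}\tilde\theta=\tilde\theta$ and $\tilde\theta(\tilde Z)=0$,
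it pulls $\tilde\theta$ back to $R\,(\theta+\lambda)|_{\partial W}$. This gives
(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symplectic cohomology for convex manifolds}\label{s:SH}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The invariants of a convex manifold are those of its completion, so let
$(M^{2n},\omega,\theta)$ be complete. \emph{Weak monotonicity} means that
$\omega(A)\leq0$ for each $A\in\pi_2(M)$ with $3-n\leq c_1(A)<0$. For a field
$\K$, the Novikov field is
$\Lambda=\{\sum a_iT^{n_i}: a_i\in\K,\ n_i\in\R,\ n_i\to\infty\}$.
Hamiltonian vector fields are defined by $\omega(\cdot,X_H)=dH$, so $X_R$ is the
Reeb field. An almost complex structure on the end is of \emph{contact type} if
it is $\omega$-compatible and $\theta\circ J=dR$.

\subsection{Floer data and operations}
A \emph{Floer datum for $\omega$} is a pair $D=(H_t,J_t)_{t\in S^1}$ of
Hamiltonians and $\omega$-compatible almost complex structures, where
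$S^1=\R/\mathbb Z$. At infinity, $J_t$ is of contact type and
$H_t=mR+\text{constant}$, where the \emph{slope} $m=m(D)>0$ is not a Reeb period.
We always require $D$ to be non-degenerate and regular, which holds after a small
generic perturbation \cite{FHS,HS}. Write $X_t$ for the vector field of $H_t$.
The complex $CF^*(D)$ is spanned over $\Lambda$ by the $1$-periodic orbits of
$X_t$.

Let $S$ be a sphere with one negative puncture and $k\in\{0,1,2\}$ positive
punctures. Fix cylindrical ends with coordinates $(s,t)$, and let $S_0$ be the
compact surface obtained by removing them. Label the negative end by $D_0$ and
the positive ends by $D_1,\dots,D_k$, with $m(D_0)\geq\sum_{i\geq 1} m(D_i)$.
A \emph{perturbation datum} consists of a $1$-form $Y$ on $S$ with values in
vector fields on $M$, and almost complex structures $(J_z)_{z\in S}$, such that:
\begin{itemize}
\item[(P1)] on each end, $(Y,J_z)=(X_t\otimes dt,J_t)$ is given by its label;
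\item[(P2)] at infinity, $J_z$ is of contact type and $Y=X_R\otimes\gamma$ for a
$1$-form $\gamma$ on $S$ with $d\gamma\leq0$;
\item[(P3)] $Y$ takes values in Hamiltonian vector fields, and each $J_z$ is
$\omega$-compatible.
\end{itemize}
By Stokes' theorem, the inequality on the slopes is the condition for such a
$\gamma$ to exist. We consider maps $u\colon S\to M$ which converge to orbits at
the punctures and solve
\begin{equation}\label{e:floer}
(du-Y)^{0,1}=0.
\end{equation}
At infinity, (P2) gives
$-d(d\rho\circ j)=(du-Y)^*\omega-\rho\,d\gamma\geq0$ for $\rho=R\circ u$. So
$\rho$ is subharmonic there, and all solutions lie in one compact subset of $M$.
This is the \emph{maximum principle}, and it does not use (P3). The
\emph{energy} of $u$ is $\int_S|du-Y|^2$. By the maximum principle, the choice of
metric on $M$ only affects it by a bounded factor.

Counting rigid solutions, with their orientation signs $\epsilon(u)$, defines
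\begin{equation}\label{e:count}
y_1\otimes\dots\otimes y_k\longmapsto
\sum_u\epsilon(u)\,T^{\int u^*\omega}\,x,
\end{equation}
where $u$ converges to $y_i$ at the positive ends and to $x$ at the negative end.
The differential is the same count for the translation-invariant datum on
$\R\times S^1$, modulo translation. For $k=0$ we have $S=\C$, the input is a class
in $H^*(M;\Lambda)$, and $u(0)$ is required to lie on a locally finite cycle
Poincar\'e dual to it \cite{PSS}. The exponents in \cite{BR} also involve the
numbers $\int H_t(x)\,dt$. These are removed by rescaling each generator $x$ by
$T^{\int H_t(x)dt}$.

\subsection{Symplectic cohomology}\label{ss:standard}
For generic perturbation data, Floer theory gives the following
\cite{HS,FH,PSS,Salamon,Ritter2,Ritter3}.
\begin{itemize}
\item[(F1)] The sums converge in $\Lambda$, the differential squares to zero, and
\eqref{e:count} is a chain map.
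\item[(F2)] The induced map on cohomology depends only on $k$ and the labels.
\item[(F3)] Gluing a cylinder to an end with the same label composes the induced
maps.
\item[(F4)] A cylinder with the same label at both ends induces the identity.
\end{itemize}
These are proved by studying moduli spaces of dimension at most one, including
those parametrised by a path of perturbation data or by the length of a neck.
Compactness of such spaces, up to breaking, comes from the maximum principle,
weak monotonicity, and the following bound:
\begin{itemize}
\item[(E)] in each moduli space, an upper bound on the exponent of $T$ gives an
upper bound on the energy.
\end{itemize}

By (F2)--(F4), cylinders make the groups $HF^*(D)$ a direct system, preordered by
slope. Its limit is $SH^*(M,\omega,\theta)$. Pairs of pants induce a product on
the limit, and planes induce the canonical map
$c^*\colon QH^*(M,\omega)\to SH^*(M,\omega,\theta)$. Here $QH^*(M,\omega)$ is
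$H^*(M;\Lambda)$ with the quantum product, which can be computed from any generic
$\omega$-tame almost complex structure of contact type at infinity
\cite{MS,Ritter4}.

We use two more standard facts. First, $SH^*(M,\omega,\theta)$ is a unital
algebra and $c^*$ is a unital algebra homomorphism \cite{Ritter3,Ritter4}.
Second, this algebra and the map $c^*$ do not depend on the Liouville function.
Equivalently, they are natural under isomorphisms of complete convex manifolds;
see \cite[Section 3e]{Seidel} and \cite[Theorem 8]{Ritter2}, and \cite{Ritter3}
for the product. The second fact is what gives the notation
$SH^*(M,\omega,\theta)$ a meaning.

\subsection{Twisted symplectic cohomology}\label{ss:twisted}
Let $\beta$ be a closed $2$-form on $M$. To twist by its transgression
$\tau(\beta)\in H^1(\mathcal LM)$, one keeps the moduli spaces and replaces the
weight in \eqref{e:count} by $T^{\int u^*(\omega+\beta)}$ \cite{Ritter1,BR}. The
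same change of weights defines $QH^*(M,\omega)_\beta$. The bound (E) may now fail.
As in \cite{BR}, the group $SH^*(M,\omega,\theta)_{\tau(\beta)}$ is
\emph{well-defined} if (E) holds for a family of data with arbitrarily large
slopes, and it is then the limit over that family.

Only the class of $\beta$ matters. Indeed, by Stokes' theorem, adding $d\lambda$
to $\beta$ amounts to rescaling each generator $x$ by $T^{-\int_x\lambda}$, in all
the operations at once.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The energy estimate}\label{s:energy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(M,\omega,\theta)$, $\beta$ and $J_*$ be as in Theorem \ref{t:compact}, and
put
\[
\omega'=\omega+\beta,\qquad b=\|\beta\|<1,\qquad K=\operatorname{supp}\beta .
\]
Norms refer to $g=\omega(\cdot,J_*\cdot)$. Since
$\omega'(v,J_*v)\geq(1-b)|v|^2$, the form $\omega'$ is symplectic and tames $J_*$.
We replace $\Sigma$ by a large level set of $R$, which only rescales $R$, so that
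$K\subset\operatorname{int}M^\inn$. After changing $J_*$ outside $M^\inn$, we may
assume that it is of contact type at infinity.

\subsection{Admissible Floer data}
Let $D=(H_t,J_t)$ be a Floer datum for $\omega$ or for $\omega'$. In either case,
$X_t$ denotes the vector field of $H_t$ for the form to which $D$ belongs. For a
loop $x$ in $M$, put
\[
\xi=-J_t(\dot x-X_t),\qquad\text{so that}\qquad \dot x=J_t\xi+X_t.
\]
Floer's equation says that $\partial_su=\xi$ along each loop $x=u(s,\cdot)$.

\begin{definition}\label{d:admissible}
The datum $D$ is \emph{admissible} if each $J_t$ is tamed by $\omega'$ and there is
a constant $c>0$ such that, for every loop $x$,
\begin{equation}\label{e:admissible}
\int_{S^1}\big(\omega'(\xi,\dot x)-dH_t(\xi)\big)\,dt\ \geq\
c\int_{S^1}\omega'(\xi,J_t\xi)\,dt .
\end{equation}
\end{definition}

In other words, $\xi$ is a negative pseudo-gradient for the action $1$-form of
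$(\omega',H)$. \emph{Every Floer datum for $\omega'$ is admissible}, since
\eqref{e:admissible} is then an equality with $c=1$. We need admissible data for
$\omega$ as well.

\begin{lemma}\label{l:loop}
There is a constant $\kappa$, depending only on $K$, $M^\inn$ and $g$, with the
following property. Let $X$ be a vector field on $M^\inn$ with
$\|X\|_{C^1}\leq\varepsilon$, let $x$ be a loop in $M$ which meets $K$, and let
$\|\cdot\|_I$ be the $L^2$-norm over $I=x^{-1}(M^\inn)\subset S^1$. Then
\[
\|\dot x-X\|_I^2\ \geq\ (1-\kappa\varepsilon)\,\|\dot x\|_I^2+\|X\|_I^2 .
\]
\end{lemma}

\begin{proof}
Put $\ell=\int_I|\dot x|\,dt$, so that $\ell\leq\|\dot x\|_I$. After expanding the
square, it is enough to show that
\begin{equation}\label{e:isoperimetric}
\Big|\int_I g(X,\dot x)\,dt\Big|\leq\tfrac12\kappa\varepsilon\,\ell^2 .
\end{equation}
Fix $r>0$ smaller than the injectivity radius at all points of $K$, and smaller
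than the distance from $K$ to $\Sigma$. If $\ell\geq r$, the left side of
\eqref{e:isoperimetric} is at most $\varepsilon\ell\leq\varepsilon\ell^2/r$.

If $\ell<r$, take $p\in K$ on the loop. The loop cannot reach the boundary of the
$r$-ball about $p$, so $I=S^1$ and $x$ stays within distance $\ell$ of $p$. In
normal coordinates at $p$, write $g(X,\cdot)=\sum a_i\,dx^i$. The derivatives of
the $a_i$ are at most $C\varepsilon$, with $C$ independent of $p\in K$. Since $x$
is closed,
\[
\Big|\int_{S^1} a_i(x)\,\dot x^i\,dt\Big|
=\Big|\int_{S^1}\big(a_i(x)-a_i(p)\big)\,\dot x^i\,dt\Big|
\leq C'\varepsilon\,\ell^2 .
\]
Summing over $i$ gives \eqref{e:isoperimetric}.
\end{proof}

\begin{lemma}\label{l:small}
There are admissible Floer data for $\omega$ of arbitrarily large slope.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1)$ so small that $\kappa\varepsilon<1$ and
\[
b':=\frac{b\,(1+\varepsilon)}{(1-\varepsilon)\sqrt{1-\kappa\varepsilon}}<1 .
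\]
On $M^\inn$, let $H$ be a small positive multiple of a Morse function equal to $R$
near $\Sigma$. Then its $\omega$-Hamiltonian vector field $X$ satisfies
$\|X\|_{C^1(M^\inn)}\leq\varepsilon$ and is tangent to $\Sigma$, and its
$1$-periodic orbits in $M^\inn$ are constant and non-degenerate. Extend $H$ to $M$
with any slope that is not a Reeb period. A generic perturbation of $H$ outside
$M^\inn$, and a generic perturbation $J_t$ of $J_*$ with
$|J_t-J_*|\leq\varepsilon$, give a Floer datum. We show that it is admissible.

We have $|J_tv|\leq(1+\varepsilon)|v|$ and
$\omega(v,J_tv)\geq(1-\varepsilon)|v|^2$. Hence
$|\beta(v,J_tv)|\leq b'\omega(v,J_tv)$, and so
\begin{equation}\label{e:tame}
0<\omega'(v,J_tv)\leq2\,\omega(v,J_tv)\qquad\text{for }v\neq0 .
\end{equation}
Next, for every loop $x$,
\begin{equation}\label{e:beta}
\Big|\int_{S^1}\beta(\xi,\dot x)\,dt\Big|\leq
b'\int_{S^1}\omega(\xi,J_t\xi)\,dt .
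\end{equation}
Indeed, the left side vanishes unless $x$ meets $K$. In that case Lemma
\ref{l:loop} and $\dot x-X=J_t\xi$ bound it by
\[
b\,\|\xi\|_I\|\dot x\|_I\ \leq\
\frac{b\,\|\xi\|_I\|J_t\xi\|_I}{\sqrt{1-\kappa\varepsilon}}\ \leq\
b'(1-\varepsilon)\|\xi\|_I^2 .
\]
Finally, $\omega(\xi,\dot x)=\omega(\xi,J_t\xi)+dH_t(\xi)$. So the left side of
\eqref{e:admissible} equals
$\int\omega(\xi,J_t\xi)\,dt+\int\beta(\xi,\dot x)\,dt$. By \eqref{e:beta} and
\eqref{e:tame}, the inequality \eqref{e:admissible} holds with $c=(1-b')/2$.
\end{proof}

\begin{remark}
One may prefer to achieve regularity as in \cite{HS}, by a small time-dependent
perturbation of $H$ vanishing to second order along the orbits. On $M^\inn$ this
replaces $X$ by $X_t$ with $|X_t-X|\leq\varepsilon|X|$. Lemma \ref{l:loop} then
gives $\|\dot x-X_t\|_I\geq(1-\varepsilon)\|\dot x-X\|_I$, so the proof above
applies with one more factor $(1-\varepsilon)^{-1}$ in $b'$.
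\end{remark}

\subsection{Surfaces with ends of both kinds}
Label the ends of $S$ by admissible data. Some of them may be data for $\omega$
and others data for $\omega'$. Conditions (P1) and (P2) still make sense, as the
two forms agree at infinity. We call $(Y,J)$ a \emph{mixed perturbation datum} if
it satisfies (P1), (P2) and, in place of (P3),
\begin{itemize}
\item[(P3$'$)] each $J_z$ is tamed by $\omega'$.
\end{itemize}
Thus $Y$ is arbitrary over $S_0$, except at infinity. In conformal coordinates
$(s,t)$ on $S$, put $\xi=\partial_su-Y(\partial_s)$. Then \eqref{e:floer} reads
$\partial_tu-Y(\partial_t)=J_z\xi$. By (P3$'$) and the maximum principle, the
energy of a solution is comparable to
\[
E(u)=\int_S(du-Y)^*\omega'=\int_S\omega'(\xi,J_z\xi)\,ds\wedge dt .
\]

\begin{proposition}[Energy estimate]\label{p:energy}
For each mixed perturbation datum there are constants $c,C>0$ such that all
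solutions of \eqref{e:floer} satisfy
\[
\int_Su^*\omega'\ \geq\ c\,E(u)-C .
\]
The same holds for Floer trajectories of admissible data. The constants can be
chosen uniformly over compact families of perturbation data, and independently of
the length of a neck labelled by an admissible datum.
\end{proposition}

\begin{proof}
All solutions lie in a compact set $M_0\subset M$. On an end or a neck,
integrating \eqref{e:admissible} in $s$ gives
\[
\int u^*\omega'\ \geq\ c\int\omega'(\xi,J_t\xi)\,ds\wedge dt
-2\max_{S^1\times M_0}|H| ,
\]
whatever its length. The rest of the surface is compact. Over it, $Y$ is bounded
on $M_0$ and the taming is uniform there. So in each of finitely many charts,
\[
\omega'(\partial_su,\partial_tu)
=\omega'\big(\xi+Y(\partial_s),\,J_z\xi+Y(\partial_t)\big)
\geq\omega'(\xi,J_z\xi)-C_1(|\xi|+1)
\geq\tfrac12\,\omega'(\xi,J_z\xi)-C_2 .
\]
Integrate and add up the contributions.
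\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariance of symplectic cohomology}\label{s:invariance}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Compactly supported perturbations: proof of Theorem \ref{t:compact}}
We keep the notation of Section \ref{s:energy}.

\begin{proposition}\label{p:floer}
Properties {\rm(F1)--(F4)} hold for admissible labels and generic mixed
perturbation data, when every solution is weighted by $T^{\int u^*\omega'}$.
\end{proposition}

\begin{proof}
We check that the standard proofs have all their inputs.

\emph{Choices.} Mixed perturbation data with given labels exist, and any two are
joined by a path. Indeed, the conditions on $Y$ are convex. For $J$ we use the
Cayley chart $Q=(J+J_*)^{-1}(J-J_*)$ \cite[Section 1.1]{Audin}, in which $Q$
anticommutes with $J_*$ and $J=J_*(1+Q)(1-Q)^{-1}$. Tameness by $\omega'$ reads
\[
\omega'\big((1-Q)v,\,J_*(1+Q)v\big)>0\qquad\text{for }v\neq0 .
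\]
The left side is concave in $Q$, because $\omega'$ tames $J_*$, so this condition
is convex. Compatibility with $\omega$ and being of contact type are convex
conditions too: they say that $Q$ is symmetric of norm less than $1$, and that in
addition $QZ=0$. Now use partitions of unity and linear interpolation.

\emph{Linear theory and gluing.} On each end or neck, \eqref{e:floer} is the
ordinary Floer equation of a regular non-degenerate datum. The linearised
operators are therefore real Cauchy--Riemann operators on $(u^*TM,J_z)$ with the
usual asymptotics. This is all that is needed for exponential decay, the index
formula, coherent orientations and gluing \cite{FH,Salamon}. Transversality on
$S$ is achieved by perturbing $Y$ over $S_0$.

\emph{Compactness.} The maximum principle only uses (P2), and (E) is Proposition
\ref{p:energy}. On the ends and necks, Floer's compactness theorem applies as it
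stands. Near $S_0$, the graph of a solution is holomorphic for the almost complex
structure
\[
(v,w)\longmapsto\big(jv,\ J_zw+Y(jv)-J_zY(v)\big)
\]
on $S\times M$. On compact sets this is tamed by $\omega'$ plus a large area form
on $S$, whether or not $Y$ is Hamiltonian, so Gromov's theorem applies
\cite{Gromov,MS}. Any bubble is a $J_z$-holomorphic sphere in $M$, and has
positive $\omega'$-area by (P3$'$). Weak monotonicity of $\omega'$ then excludes
bubbles from generic moduli spaces of dimension at most one, by the same count of
dimensions as in the Floer theory of $(M,\omega')$ itself \cite{HS}.

\emph{Weights.} As $\omega'$ is closed, $\int u^*\omega'$ is locally constant on
moduli spaces and additive under breaking. So the usual boundary counts can be
made one power of $T$ at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compact}]
Let $\D_\omega$ and $\D_{\omega'}$ be the sets of admissible Floer data for
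$\omega$ and for $\omega'$. Preorder their union $\D$ by slope. By Proposition
\ref{p:floer}, cylinders make the groups $HF^*(D)$, $D\in\D$, a direct system.
Pairs of pants define a product on its limit $A$, and planes define a map
$H^*(M;\Lambda)\to A$. By (F2), we may compute these operations with whichever
generic mixed perturbation data we like.

If all labels are in $\D_{\omega'}$, we use data satisfying (P3) for $\omega'$.
The limit over $\D_{\omega'}$, with its product and its map from
$H^*(M;\Lambda)$, is then $SH^*(M,\omega',\theta)$ with its map $c^*$.

If all labels are in $\D_\omega$, we use data satisfying both (P3) for $\omega$
and (P3$'$). These exist by the convexity noted above. We are then counting the
moduli spaces of $(M,\omega)$ with the weights $T^{\int u^*(\omega+\beta)}$. By
Lemma \ref{l:small} and Proposition \ref{p:energy}, the group
$SH^*(M,\omega,\theta)_{\tau(\beta)}$ is well-defined. It is the limit over
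$\D_\omega$, with its product and its map $c^*$.

Both subsets contain data of arbitrarily large slope, so both are cofinal in
$\D$. Hence the natural maps
\[
SH^*(M,\omega',\theta)\longrightarrow A\longleftarrow
SH^*(M,\omega,\theta)_{\tau(\beta)}
\]
are bijective. By construction they respect the products and the maps from
$H^*(M;\Lambda)$. Moreover $QH^*(M,\omega')=QH^*(M,\omega)_\beta$, because a
generic perturbation of $J_*$ is tamed by both forms, and the two products count
its spheres with the same weights. Since $SH^*(M,\omega',\theta)$ is a unital
algebra and its map $c^*$ is a unital homomorphism, the same is true on the
twisted side.
\end{proof}

\begin{remark}
The proof shows that every family of admissible data with unbounded slopes gives
the same twisted group. This includes the family of \cite[Lemma 4.7]{BR}. For
those data one has $|X_t|\leq C$ on $K$, and $\|\xi\|_{L^2}>\delta$ for loops
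meeting $K$. Hence
$|\int\beta(\xi,\dot x)\,dt|\leq\|\beta\|(1+C/\delta)\|\xi\|^2_{L^2}$, in the
metrics of the data. So they are admissible when $\|\beta\|(1+C/\delta)<1$, which
is the hypothesis under which the twisted group is defined there.
\end{remark}

\subsection{Short deformations: proof of Theorem \ref{t:main}}
Put $W=\{h_0\leq1\}$, $W'=\{h_0\leq2\}$ and $N=\{1\leq h_0\leq2\}$, and fix an
$\omega_0$-compatible $J_*$ on the completion $\hat M_0$ of
$(M,\omega_0,\theta_0)$. Since $(s,p)\mapsto h_s(p)$ is exhausting,
$\{h_s\leq0\}\subset\operatorname{int}W$ for small $s$. So $\theta_s$ is defined
near $N$. As $s\to0$, the forms
\[
\mu=\omega_s-\omega_0,\qquad\lambda=\theta_s-\theta_0
\]
tend to zero uniformly on $W'$ and on $N$ respectively. For small $s$, Lemma
\ref{l:cutoff} thus shows that $(W,\omega_s,\theta_s)$ is a convex domain. By
Section \ref{ss:definitions}, its completion is the completion $\hat M_s$ of
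$(M,\omega_s,\theta_s)$. The lemma also provides a closed compactly supported
form $\beta_s$ with $\|\beta_s\|<1$, and an isomorphism
$\hat M_s\to(\hat M_0,\omega_0+\beta_s,\theta_0)$ which is the identity on $W$.
By Section \ref{ss:standard} and Theorem \ref{t:compact},
\[
SH^*(M,\omega_s,\theta_s)\cong SH^*(\hat M_0,\omega_0+\beta_s,\theta_0)
\cong SH^*(\hat M_0,\omega_0,\theta_0)_{\tau(\beta_s)}
\]
as unital $\Lambda$-algebras, compatibly with the maps $c^*$ and the isomorphisms
\[
QH^*(M,\omega_s)\cong QH^*(\hat M_0,\omega_0+\beta_s)
=QH^*(\hat M_0,\omega_0)_{\beta_s}.
\]
The inclusions of $W$ in $M$, $\hat M_0$ and $\hat M_s$ are homotopy equivalences.
So the last isomorphism is the identity of $H^*(M;\Lambda)$. Likewise
$[\beta_s]=[\omega_s-\omega_0]$, as these forms agree on $W$. By Section
\ref{ss:twisted}, twisting by $\beta_s$ is the same as twisting by
$\omega_s-\omega_0$.\qed

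\begin{remark}
The argument also gives the quantitative version \cite[Theorem 2.7]{BR}, with
$C^0$-smallness in place of $C^1$-smallness. Lemma \ref{l:cutoff} and Theorem
\ref{t:compact} yield
$SH^*(W,\omega+\mu,\theta+\lambda)\cong SH^*(M,\omega,\theta)_{\tau(\mu)}$ for
every $C^0$-small pair $(\mu,\lambda)$ as in the lemma, where the left side is
computed in the completion. If one is only given a $C^0$-small closed form $\mu$
on $W'$ which is exact on $N$, then $[\mu]$ is a small element of the
finite-dimensional image of $H^2_c(\hat M;\R)$ in $H^2(\hat M;\R)$. Fix compactly
supported representatives of a basis of this image. They provide a representative
of $[\mu]$ of norm less than $1$, so the twisted group is again well-defined.
\end{remark}

\end{document}
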